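\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Ce}{\mathcal C}
\newcommand{\Rel}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\title{On the Terminal Rotations of a Body with a Cavity Filled\\ with a Heat-Conducting Gas, and Their Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body, free of external forces, carries a viscous, compressible and heat-conducting gas in an insulated cavity. We prove that every weak solution converges, at an algebraic or exponential rate, to a single permanent rotation with uniform temperature. The size of the data, the Mach number and the distribution of mass are arbitrary. We then determine which permanent rotations are stable. Among motions with the same mass, energy and magnitude of angular momentum, they are exactly the local maxima of an analytic function on a two-dimensional sphere. A stable rotation always takes place about the axis of strictly greatest inertia. In contrast with the case of a liquid, the converse is false, and one body may have arbitrarily many isolated stable axes.
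\end{abstract}

\section{Introduction}

A free rigid body will in general tumble forever. In 1885 Zhukovsky \cite{Zh} argued that a cavity filled with a viscous liquid puts an end to this. Friction should bring the liquid to rest relative to the body, and leave the whole system spinning uniformly about a central axis of inertia. The subject was later developed with a view to projectiles and spacecraft \cite{MR}, where two questions matter. Does every motion end in a permanent rotation? Which permanent rotations are stable?

For an incompressible Navier--Stokes liquid both answers are known. Following \cite{ST}, it was shown in \cite{DGMZ} that every Leray--Hopf solution tends to a permanent rotation. The convergence is exponential, and a rotation is stable if and only if its axis is one of greatest moment of inertia \cite{DGMZ,Ga,MPS}. We call the last statement the \emph{major axis rule}. The convergence proofs use the regularity of weak solutions at large times.

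The study of a cavity filled with gas was begun by Galdi, M\'acha and Ne\v casov\'a \cite{GMN}. For the isentropic equations they proved that small strong solutions converge, provided the Mach number is small and the inertia tensor at rest has three distinct eigenvalues. They left open the behavior of weak solutions with arbitrary finite energy, and they identified the obstacle: jumps of the density can persist forever, so that there is no eventual regularity. In \cite{GMN2} they constructed weak solutions and, by weak--strong uniqueness, carried their result over to those with small smooth data. For a gas-filled pendulum, large weak solutions converge when only one equilibrium lies below the initial energy \cite{GMNS}. We know of no published stability criterion for permanent rotations in any compressible model.

In this paper we answer both questions for a gas governed by the full Navier--Stokes--Fourier equations, with the constitutive relations of Feireisl and Novot\'y \cite{FN} and an analytic equation of state. This is the natural description of an isolated system. No energy is lost: friction heats the gas, the heat redistributes its mass, and the terminal temperature is one of the unknowns.

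The results are expressed through one function. Fix the mass of the gas and the total energy, and let $M$ be the angular momentum in a frame attached to the body. During the motion $M$ moves on a sphere. Let $\Sigma(M)$ be the largest entropy compatible with $M$. This function is analytic, and its critical points on the sphere are the permanent rotations (Proposition \ref{p:sigma}). We prove the following.
\begin{itemize}
\item Every weak solution converges to a single permanent rotation, at least at an algebraic rate (Theorem \ref{t:conv}). This holds even when the rotations form a continuum. For almost every inertia tensor of the body the rate is exponential.
\item A rotation is stable among motions with the same conserved quantities if and only if it is a local maximum of $\Sigma$ on the sphere. No nondegeneracy is assumed. Strict local maxima are stable under all perturbations (Theorem \ref{t:stab}).
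\item Only half of the major axis rule survives (Theorem \ref{t:axis}). A stable rotation has strictly the greatest moment of inertia of its own configuration, but a rotation with this property can be unstable. Moreover, a body that has exactly one stable axis when filled with liquid can have as many as we please when filled with gas, and one of them can be its axis of \emph{least} inertia at rest.
\end{itemize}

Eventual regularity is replaced by Proposition \ref{p:key}. Near a permanent rotation, the entropy produced during a fixed time interval bounds both the entropy deficit $\Sigma(M)-S$ and the square of the tangential gradient of $\Sigma$. The difficulty is that the entropy production sees only the relative velocity and the temperature gradient. It sees neither the density nor the tumbling of the body, and these two perturb each other at leading order. We separate them by testing the momentum equation with fields that are solenoidal with respect to a nearby equilibrium density.

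Several ideas are borrowed. The separation just mentioned is a quantitative form, valid for weak solutions, of the step in \cite[Section 6]{GMN} where the curl of the momentum equation is taken. The function $\Sigma$ is the thermodynamic analogue of the amended potential \cite{MR}, and the formal link between maximal entropy and rotation about the major axis is in \cite[\S\S10, 26]{LL}. The relative energy is that of \cite{FN,FN2}. Our compactness argument follows those used for a container at rest \cite{FP,FPr}. Bogovskii test functions were used to obtain decay rates for barotropic flows in \cite{FZZ}, and in weighted form in \cite{KPX,SX}, where the equilibrium is unique. The use of the \L ojasiewicz inequality goes back to \cite{Lo,Si} for convergence, and to \cite{AK} for stability in gradient systems.

Two limitations should be stated. The isentropic law of \cite{GMN}, whose equilibria may contain vacuum, is not a special case of our constitutive relations. Also, we do not prove that the initial data leading to unstable rotations are exceptional.

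Section \ref{s:form} contains the equations and the notion of weak solution. Steady states and the function $\Sigma$ are studied in Section \ref{s:steady}. In Section \ref{s:exist} we adapt the existence proof of \cite{FN} to the coupled system. The main estimate is proved in Section \ref{s:est}. It is applied to the long time behavior in Section \ref{s:long} and to stability in Section \ref{s:stab}.

\section{Formulation of the Problem and Governing Equations}\label{s:form}

The body has mass $m_B>0$ and a positive definite inertia tensor $I_B$ about its center of mass. The cavity $\Ce\subset\R^3$ is a bounded Lipschitz domain. As in \cite[Section 2]{GMN}, we use a frame attached to the body, with origin at its center of mass. Velocities are measured relative to the inertial frame in which the center of mass of the whole system is at rest. We collect the angular and translational velocities of the body in $z=(\omega,\xi)\in\R^6$ and set
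\[
U_z(x)=\omega\times x+\xi,\qquad A_Bz=(I_B\omega,\,m_B\xi).
\]
The gas has density $\rho$, temperature $\theta$, velocity $u$ and relative velocity $v=u-U_z$. Its pressure is $p$, and $e$ and $\sigma$ are its internal energy and entropy per unit volume. For a state $X=(\rho,\theta,u,z)$ we define the mass, entropy, energy, and angular and linear momenta by
\[
\begin{gathered}
m=\int_\Ce\rho,\qquad S=\int_\Ce\sigma,\qquad E=\tfrac12z\cdot A_Bz+\int_\Ce\big(\tfrac12\rho|u|^2+e\big),\\
(M,P)=A_Bz+\int_\Ce\rho\,(x\times u,\,u).
\end{gathered}
\]
The equations of motion are
\begin{equation}\label{sys}
\begin{gathered}
\partial_t\rho+\diver(\rho v)=0,\\
\partial_t(\rho u)+\diver(\rho\,v\otimes u)+\rho\,\omega\times u+\nabla p=\diver\T,\\
\partial_t\sigma+\diver\Big(\sigma v-\frac{\kappa\nabla\theta}\theta\Big)=\frac1\theta\Big(\T:\nabla v+\frac{\kappa|\nabla\theta|^2}\theta\Big),\\
v=0\ \text{ and }\ \partial_n\theta=0\ \text{ on }\partial\Ce,\qquad M'=M\times\omega,\qquad P=0,
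\end{gathered}
\end{equation}
where $\T=\mu(\theta)(\nabla v+\nabla v^\top-\frac23\diver v\,\mathbf 1)+\mu_b(\theta)\diver v\,\mathbf 1$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Ce)$ and $\langle\cdot\rangle$ for the mean over $\Ce$. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to positive constants. Following \cite[Section 3.1]{FN}, we assume that $\mu,\mu_b,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{transport}
\mu\simeq1+\theta,\qquad|\mu'|\lesssim1,\qquad0\le\mu_b\lesssim1+\theta,\qquad\kappa\simeq1+\theta^3,
\end{equation}
and that, with $Z=\rho\,\theta^{-3/2}$ and a constant $a>0$,
\[
p=\theta^{5/2}f(Z)+\tfrac a3\theta^4,\qquad e=\tfrac32\theta^{5/2}f(Z)+a\theta^4,\qquad\sigma=\rho\,h(Z)+\tfrac{4a}3\theta^3 .
\]
Here $h'=-\frac32Z^{-2}(\frac53f-Zf')$. The function $f\in C^1[0,\infty)$ has $f(0)=0$ and $f'>0$ on $[0,\infty)$, and
\[
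0<\tfrac53f-Zf'\lesssim Z\quad(Z>0),\qquad\lim_{Z\to\infty}Z^{-5/3}f(Z)>0 .
\]
Our one additional hypothesis is that \emph{$f$ is real analytic on $(0,\infty)$}. An example is $p=\rho\theta+p_\infty\rho^{5/3}+\frac a3\theta^4$, with $p_\infty,a>0$ as small as we like.

The chemical potential $g=(e+p-\theta\sigma)/\rho$ satisfies the Gibbs relations $de=\theta\,d\sigma+g\,d\rho$ and $dp=\sigma\,d\theta+\rho\,dg$. The hypotheses give $f\simeq Z+Z^{5/3}$ and $f'\simeq1+Z^{2/3}$. The function $h$ is decreasing, with $|h|\lesssim1+|\log Z|$. Hence
\begin{equation}\label{thermo}
\begin{gathered}
\partial_\rho p\simeq\theta+\rho^{2/3},\qquad0\le\partial_\theta p\lesssim\rho+\theta^3,\qquad4a\theta^2\le\partial_\theta\sigma\lesssim\rho/\theta+\theta^2,\\
\rho^{5/3}+\theta^4\lesssim p\simeq e\lesssim1+\rho^{5/3}+\theta^4,\qquad\sigma\lesssim1+e .
\end{gathered}
\end{equation}

A state is \emph{admissible} if $\rho\ge0$, $\theta>0$ a.e., $m>0$, $E<\infty$, $\sigma\in L^1(\Ce)$ and $P=0$. A \emph{cutoff} is a function $b\in C^1[0,\infty)$ such that $b(\rho)$ and $\rho b'(\rho)$ are bounded.

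\begin{Def}\label{d:weak}
A \emph{weak solution} with admissible initial state $X_0$ is a family $X(t)=(\rho,\theta,u,z)(t)$ of states, admissible for a.a. $t>0$, with the following properties.
\begin{itemize}
\item[(i)] On bounded time intervals, $\rho\in C(L^1)$, $v\in L^2(W_0^{1,2})$, $\theta,\log\theta\in L^2(W^{1,2})$, $z\in L^\infty$, and $p\in L^q(L^q)$ for some $q>1$.
\item[(ii)] We have $\rho(0)=\rho_0$. For $b(\rho)=\rho$ and for every cutoff $b$, the equation
\begin{equation}\label{renorm}
\partial_tb(\rho)+\diver(b(\rho)v)+(\rho b'(\rho)-b(\rho))\diver v=0
\end{equation}
holds against test functions in $C_c^1((0,\infty)\times\overline\Ce)$.
\item[(iii)] Equation \eqref{sys}$_2$ holds in distributions, with initial value $\rho_0u_0$.
\item[(iv)] Equation \eqref{sys}$_3$ holds with ``$\ge$'', with initial value $\sigma(\rho_0,\theta_0)$, against nonnegative test functions in $C_c^1([0,\infty)\times\overline\Ce)$.
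\item[(v)] For a.a. $t$ we have $E(X(t))=E(X_0)$ and $M(X(t))=M(t)$, where $M'=M\times\omega$ and $M(0)=M(X_0)$.
\end{itemize}
\end{Def}

This is the notion of solution of \cite{FN}, supplemented by the equations for the body. The numbers $m$, $E$ and $M_0:=|M(t)|$ are constant in time. Put
\[
d(t)=\|\nabla v(t)\|_2+\|\nabla\theta(t)\|_2+\|\nabla\log\theta(t)\|_2 .
\]
In (iv) take test functions of $t$ alone. Use \eqref{transport} and the inequality $\|\nabla v+\nabla v^\top-\frac23\diver v\,\mathbf 1\|_2^2\ge2\|\nabla v\|_2^2$, valid on $W_0^{1,2}$. It follows that $S(X(t))$ agrees a.e. with a right-continuous nondecreasing function $S(t)$, and
\begin{equation}\label{entropy}
S(0)\ge S(X_0),\qquad\int_s^td^2\lesssim S(t)-S(s)\quad(0\le s<t).
\end{equation}
By \eqref{thermo}, $S(t)$ has a finite limit $S_\infty$. In particular $d\in L^2(0,\infty)$.

\section{Steady-State Solutions}\label{s:steady}

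Define the symmetric $6\times6$ matrix $A(\rho)\ge A_B$ by $z\cdot A(\rho)z=z\cdot A_Bz+\int_\Ce\rho|U_z|^2$. Then
\begin{equation}\label{MP}
(M,P)=A(\rho)z+\int_\Ce\rho\,(x\times v,\,v).
\end{equation}
Let $I(\rho)$ be the inertia tensor of the whole system about its center of mass. If $v=0$, the condition $P=0$ says that $U_z$ vanishes at that point. Therefore
\begin{equation}\label{central}
A(\rho)z=(M,0)\quad\Longrightarrow\quad\omega=I(\rho)^{-1}M,\qquad z\cdot A(\rho)z=M\cdot I(\rho)^{-1}M .
\end{equation}

Since $\partial_\rho g=\partial_\rho p/\rho$, \eqref{thermo} shows that $g(\cdot,\Theta)$ is an analytic diffeomorphism of $(0,\infty)$ onto $\R$ for each $\Theta>0$. For $y=(z_y,\Theta,\beta)$ in $\mathcal Y:=\R^6\times(0,\infty)\times\R$ we can thus define the \emph{rigid state}
\[
X_y=(\rho_y,\Theta,U_{z_y},z_y),\qquad g(\rho_y(x),\Theta)=\beta+\tfrac12|U_{z_y}(x)|^2 .
\]
The density $\rho_y(x)$ is positive and analytic on $\mathcal Y\times\R^3$. Because $\omega\times U_z=-\nabla\frac12|U_z|^2$, every rigid state solves the first three equations in \eqref{sys}. It is a steady solution of the whole system exactly when $P=0$ and $M\times\omega=0$. We then call it a \emph{permanent rotation}. In that case $M=\lambda\omega$, where $\lambda$ is an eigenvalue of $I(\rho_y)$. The state of rest, $M=\omega=0$, is included.

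The distance of a state $X$ from $X_y$ is measured by the relative energy
\[
\Rel(X|y)=\tfrac12(z-z_y)\cdot A_B(z-z_y)+\int_\Ce\big(\tfrac12\rho|u-U_{z_y}|^2+H_1+H_2\big),
\]
where
\[
H_1=\int_{\rho_y}^\rho(\rho-s)\frac{\partial_\rho p(s,\Theta)}s\,ds,\qquad H_2=\int_\Theta^\theta(s-\Theta)\,\partial_\theta\sigma(\rho,s)\,ds .
\]
By the Gibbs relations, $H_1+H_2=e(\rho,\theta)-\Theta\sigma(\rho,\theta)-g(\rho_y,\Theta)\rho+p(\rho_y,\Theta)$. Expanding the squares, we obtain the basic identity
\begin{equation}\label{basic}
\begin{gathered}
\Rel(X|y)=E(X)-\Theta S(X)-\beta m(X)-z_y\cdot(M,P)(X)+G(y),\\
G(y)=\tfrac12z_y\cdot A_Bz_y+\int_\Ce p(\rho_y,\Theta).
\end{gathered}
\end{equation}

\begin{lemm}\label{l:rel}
The following bounds hold uniformly for $y,y'$ in a compact subset of $\mathcal Y$. We write $r=\rho_y$.
\begin{itemize}
\item[\rm(i)] $H_1\simeq\min\{|\rho-r|^2,|\rho-r|^{5/3}\}$, and
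\[
|\theta-\Theta|^2+|\theta-\Theta|^4\lesssim H_2\lesssim(1+\rho)|\theta-\Theta|^2+\rho|\log(\theta/\Theta)|^2+|\theta-\Theta|^4 .
\]
\item[\rm(ii)] If $\Phi$ is $p(\cdot,\Theta)$ or $\sigma(\cdot,\Theta)$, then $|\Phi(\rho)-\Phi(r)-\Phi'(r)(\rho-r)|\lesssim H_1$.
\item[\rm(iii)] If $\Rel(X|y)\le1$, then
\[
\|\rho-r\|_1+\|p(\rho,\Theta)-p(r,\Theta)\|_1+|M(X)-M(X_y)|\lesssim\Rel(X|y)^{1/2}.
\]
\item[\rm(iv)] $\Rel(X_{y'}|y)\gtrsim|y'-y|^2$.
\end{itemize}
\end{lemm}
\begin{proof}
For (i), insert \eqref{thermo} in the integrals defining $H_1$ and $H_2$. Item (ii) is Taylor's formula when $r/2\le\rho\le2r$. For other $\rho$ we have $H_1\gtrsim1+\rho^{5/3}$, which dominates the left side. Item (iii) follows from $|\rho-r|\lesssim H_1^{1/2}+H_1$, from (ii), and from the Cauchy--Schwarz inequality. Finally, $\Rel(X_{y'}|y)$ controls $|z_{y'}-z_y|^2$, $|\Theta'-\Theta|^2$ and $\|\rho_{y'}-\rho_y\|_2^2$. By the definition of $\rho_y$ it then controls $|\beta'-\beta|^2$.
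\end{proof}

\begin{prop}\label{p:sigma}
The map $\mathcal J:y\mapsto(m,E,M,P)(X_y)$ is an analytic diffeomorphism of $\mathcal Y$ onto an open subset of $\R^8$. For $(m,E,M,0)$ in this subset put
\[
y(M)=\mathcal J^{-1}(m,E,M,0),\qquad\Sigma(M)=\Sigma(m,E,M)=S(X_{y(M)}),
\]
and let $\omega(M)$ and $\Theta(M)$ be the corresponding components of $y(M)$.
\begin{itemize}
\item[\rm(i)] Every admissible state $X$ with these values of $m,E,M$ satisfies $S(X)\le\Sigma(M)$, with equality only for $X=X_{y(M)}$.
\item[\rm(ii)] $\nabla\Sigma(M)=-\omega(M)/\Theta(M)$, and the Hessian $\nabla^2\Sigma(M)$ is negative definite.
\item[\rm(iii)] The permanent rotations with given $m$, $E$ and $M_0>0$ are the states $X_{y(M)}$ for which $M$ is a critical point of $\Sigma$ on the sphere $|M|=M_0$.
\end{itemize}
\end{prop}
\begin{proof}
Set $\Lambda(y)=(\beta,-1,z_y)/\Theta$. From \eqref{basic} and $\Rel(X_y|y)=0$ we get
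\[
\frac{\Rel(X_{y'}|y)}\Theta+\frac{\Rel(X_y|y')}{\Theta'}=(\Lambda(y')-\Lambda(y))\cdot(\mathcal J(y')-\mathcal J(y)).
\]
By Lemma \ref{l:rel}(iv), $|\mathcal J(y')-\mathcal J(y)|\gtrsim|y'-y|$ on compact sets. So the analytic map $\mathcal J$ is injective and has an invertible differential.

For $X$ as in (i), \eqref{basic} gives $\Rel(X|y(M))=\Theta(M)(\Sigma(M)-S(X))$. This proves (i). Next take $X=X_{y(M)}$ in \eqref{basic} and let $y$ vary. We find
\begin{equation}\label{envelope}
\Sigma(M)=\min_{y\in\mathcal Y}\frac{E-\beta m-\omega_y\cdot M+G(y)}\Theta,
\end{equation}
and the minimum is attained at $y(M)$. First derivatives of $\Sigma$ can therefore be computed by differentiating the quotient at fixed $y=y(M)$. This gives the formula for $\nabla\Sigma$. With it, \eqref{basic} yields, for $M_1$ near $M$,
\[
\Theta(M)\big[\Sigma(M)+\nabla\Sigma(M)\cdot(M_1-M)-\Sigma(M_1)\big]=\Rel(X_{y(M_1)}|y(M))\gtrsim|M_1-M|^2 .
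\]
This completes (ii), and (iii) follows from (ii).
\end{proof}

A permanent rotation with $M\ne0$ is \emph{nondegenerate} if it is a nondegenerate critical point of $\Sigma$ on its sphere. We write $\bar\rho=m/|\Ce|$.

\begin{prop}\label{p:generic}
\begin{itemize}
\item[\rm(i)] Fix $\Ce$, $m_B$, $m$, $E$ and $M_0>0$. For almost every $I_B$, all permanent rotations with these data are nondegenerate.
\item[\rm(ii)] Let $m,E$ be the mass and energy of a state of rest, and let $I(\bar\rho)$ have three distinct eigenvalues. For small $M_0>0$ there are exactly six permanent rotations. All are nondegenerate, and the local maxima of $\Sigma$ are the two near the major axis of $I(\bar\rho)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By the implicit function theorem, $\Sigma$ is analytic on an open set of pairs $(M,I_B)$. Let $M_*$ be a critical point, let $\omega_*=\omega(M_*)$, and let $\tau\perp M_*$. By \eqref{envelope}, the derivative of $\Sigma(M)$ with respect to $I_B$ in the direction $K=\tau\otimes\omega_*+\omega_*\otimes\tau$ is
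\[
\frac{\omega(M)\cdot K\omega(M)}{2\Theta(M)}=-(\tau\cdot\nabla\Sigma(M))\,(\omega_*\cdot\omega(M)).
\]
Its derivative at $M_*$ in a direction $\tau'\perp M_*$ is $-|\omega_*|^2\,\tau\cdot\nabla^2\Sigma(M_*)\tau'$, which is a nondegenerate form in $(\tau,\tau')$. So the tangential gradient of $\Sigma$, as a function of $(M,I_B)$, is transversal to the zero section. The parametric transversality theorem gives (i).

(ii) By \eqref{central}, $\omega(M)=I(\bar\rho)^{-1}M+O(|M|^2)$. Hence, as $M_0\to0$, the function $n\mapsto M_0^{-2}(\Sigma(M_0n)-\Sigma(0))$ converges in $C^2$ on the unit sphere to $-n\cdot I(\bar\rho)^{-1}n/(2\Theta(0))$. The limit is a Morse function with six critical points, and its local maxima lie on the major axis.
\end{proof}

\section{Global Existence of Weak Solutions}\label{s:exist}

The arguments of the later sections apply to any weak solution, however it is obtained. The next theorem shows that such solutions exist.

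\begin{theo}\label{t:exist}
Let $\Ce$ be of class $C^{2,\alpha}$. Every admissible state is the initial state of a weak solution.
\end{theo}
\begin{proof}
For a container at rest this is \cite[Theorem 3.1]{FN}. We use the same construction with six more unknowns in the Galerkin system, as was done for the isentropic gas in \cite{GMN2}. We follow this change through the proof. The steps that involve only $(\rho,\theta,v)$ and not the momentum equation are taken from \cite[Sections 3.4--3.7]{FN} as they stand.

\emph{The approximate problem.} Let $V_n$ be the Galerkin spaces of \cite{FN}, made of regular fields vanishing on $\partial\Ce$. Given $v\in C([0,\tau];V_n)$, determine $\rho$ from the Neumann problem for $\partial_t\rho+\diver(\rho v)=\varepsilon\Delta\rho$, and $\theta$ from the regularized internal energy equation of \cite{FN}. Neither equation contains $z$. Let $p_\delta$ and $\T_\delta$ be the regularized pressure and stress of \cite{FN}. We require, for all $w\in V_n$ and $\zeta=(\zeta_1,\zeta_2)\in\R^6$, with $\varphi=w+U_\zeta$,
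\begin{multline}\label{galerkin}
\frac d{dt}\Big(\zeta\cdot A_Bz+\int_\Ce\rho u\cdot\varphi\Big)+\zeta_1\cdot(\omega\times I_B\omega)+m_B\,\zeta_2\cdot(\omega\times\xi)\\
=\int_\Ce\Big(\rho u\cdot(v\cdot\nabla)\varphi-\big(\rho\,\omega\times u+\varepsilon(\nabla\rho\cdot\nabla)u\big)\cdot\varphi+p_\delta\diver w-\T_\delta:\nabla w\Big).
\end{multline}
The form $\zeta\cdot A_B\zeta+\int_\Ce\rho|w+U_\zeta|^2$ is positive definite on $V_n\times\R^6$ when $\inf\rho>0$. The fixed point argument of \cite{FN} therefore gives a local solution $(v,z)$.

\emph{Uniform bounds.} The choice $(w,\zeta)=(v,z)$ gives
\[
\frac d{dt}\Big(\tfrac12z\cdot A_Bz+\tfrac12\int_\Ce\rho|u|^2\Big)=\int_\Ce\big(p_\delta\diver v-\T_\delta:\nabla v\big).
\]
This is the kinetic energy balance of \cite{FN} without forcing, with the kinetic energy of the whole system on the left. The approximate entropy balance is unchanged. We thus obtain the same total energy and dissipation balances. They give global existence of the approximations, a bound for $z$ in $L^\infty$, and all the energy and entropy bounds of \cite{FN} for $(\rho,\theta,v)$. Moreover $u=v+U_z$ obeys the same bounds as $v$.

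\emph{The limits $n\to\infty$, $\varepsilon\to0$, $\delta\to0$.} With $w=0$, \eqref{galerkin} reads
\[
M'=M\times\omega+P\times\xi+O(\varepsilon\|\nabla\rho\|_2\|\nabla u\|_2),\qquad P'=P\times\omega+O(\varepsilon\|\nabla\rho\|_2\|\nabla u\|_2).
\]
The error terms are equi-integrable in time as $n\to\infty$, because $\nabla\rho$ converges strongly in $L^2(L^2)$. They tend to zero in $L^1$ as $\varepsilon\to0$, because $\sqrt\varepsilon\,\nabla\rho$ is bounded in $L^2(L^2)$. Hence $(M,P)$ converges uniformly along a subsequence in each limit. With $\zeta=0$, \eqref{galerkin} gives as usual the convergence of $\rho u$ in $C_{\rm weak}([0,\tau];L^{5/4})$. Consequently
\[
z=A_B^{-1}\Big((M,P)-\int_\Ce\rho\,(x\times u,u)\Big)
\]
converges uniformly, and $\rho v=\rho u-\rho U_z$ converges in $C_{\rm weak}([0,\tau];L^{5/4})$. This identifies the limits of $\rho\,v\otimes u$, $\rho\,\omega\times u$ and $\rho|u|^2$.

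The momentum equation is used twice more in \cite{FN}, for the pressure estimates and for the effective viscous flux identity. In both places the test functions vanish on $\partial\Ce$. The pressure estimates use only the bounds above, and the new term $\rho\,\omega\times u$ is bounded in $L^\infty(L^{5/4})$. In the flux identity this term multiplies strongly convergent test functions, so it passes to the limit. The convective terms produce the usual commutator
\[
v\cdot\big(b(\rho)\nabla\Delta^{-1}\diver(\rho u)-(\rho u\cdot\nabla)\nabla\Delta^{-1}b(\rho)\big),
\]
up to localization. Its limit is identified from the convergence of $b(\rho)$ and $\rho u$ in $C_{\rm weak}$ and the weak convergence of $v$ in $L^2(W^{1,2})$. That argument does not require $u=v$. The strong convergence of $\theta$ and $\rho$ now follows as in \cite{FN}, and with it properties (i)--(iv) of Definition \ref{d:weak} and the conservation of energy.

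In the limit $P'=P\times\omega$ and $P(0)=0$. Thus $P=0$ and $M'=M\times\omega$. A diagonal argument in $\tau$ gives a solution for all times.
\end{proof}

\section{Estimates in Terms of the Entropy Production}\label{s:est}

In this section $m$ and $E$ are fixed. Constants may depend on them and on the physical system, but not on the particular weak solution. By conservation of energy and \eqref{thermo},
\[
\|\rho\|_{5/3}+\|\theta\|_4+|z|+|M|\lesssim1 .
\]
Our goal is the following estimate.

\begin{prop}\label{p:key}
There is $T\in(0,1]$ with the following property. For every permanent rotation $X_{y_*}$ of mass $m$ and energy $E$ there are $\varepsilon_0,C>0$ such that, if a weak solution with this mass and energy satisfies
\[
\delta^2:=S(t_0+T)-S(t_0)\le\varepsilon_0,\qquad\Rel(X(t)|y_*)\le\varepsilon_0\ \text{ for a.a. }t\in J:=(t_0,t_0+T),
\]
then for all $t\in[t_0,t_0+T)$
\begin{equation}\label{key}
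\big(\Sigma(M(t))-S(t)\big)+|M(t)\times\nabla\Sigma(M(t))|^2+|M(t)-M(t_0)|^2\le C\delta^2 .
\end{equation}
\end{prop}

The first two subsections hold for all weak solutions, without any smallness.

\subsection{The temperature and the rigid motion}

Let $\bar\theta(t)>0$ be the smallest median of $\theta(t,\cdot)$. Then $\bar\theta\lesssim1$, and $\log\bar\theta$ is a median of $\log\theta$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{poincare}
\|v\|_6+\|\theta-\bar\theta\|_6+\|\log(\theta/\bar\theta)\|_6\lesssim d .
\end{equation}
By \eqref{thermo} we then have, for a.a. $t$,
\begin{equation}\label{Smed}
\Big|S(t)-\int_\Ce\sigma(\rho,\bar\theta)\Big|\lesssim\int_\Ce\big(\rho|\log(\theta/\bar\theta)|+(1+\theta^2)|\theta-\bar\theta|\big)\lesssim d .
\end{equation}
For $\Theta$ in a compact subset of $(0,\infty)$, \eqref{thermo} also gives
\begin{gather}
|\bar\theta-\Theta|\lesssim\Big|\int_\Ce\sigma(\rho,\bar\theta)-\int_\Ce\sigma(\rho,\Theta)\Big|,\label{mono}\\
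|p(\rho,\theta)-p(\rho,\Theta)|\lesssim(1+\rho)|\theta-\Theta|+|\theta-\Theta|^4,\qquad\|\theta-\Theta\|_4^4\lesssim\|\theta-\Theta\|_6^2 .\label{ptemp}
\end{gather}

The function $z(t)$ need not be differentiable. We replace it by the rigid motion that carries the same momenta, and set
\[
\tilde z=(\tilde\omega,\tilde\xi)=A(\rho)^{-1}(M,0),\qquad N=I(\rho)^{-1}(M\times\tilde\omega).
\]
By \eqref{MP} and the continuity equation, $|z-\tilde z|+|\frac d{dt}A(\rho)|\lesssim\|\rho v\|_1\lesssim d$. Hence $\tilde z$ is absolutely continuous, and by \eqref{central}
\begin{equation}\label{ode}
M'=M\times\tilde\omega+O(d),\qquad\tilde z'=A(\rho)^{-1}(M\times\tilde\omega,0)+O(d),\qquad\tilde\omega'=N+O(d).
\end{equation}
In particular there is a constant $C_0\ge1$ such that
\begin{equation}\label{Nbound}
|M'|+|\tilde z'|+|N'|\le C_0(|N|+d).
\end{equation}
We fix $T=1/(2C_0)$.

\subsection{Balance of linear momentum}

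By a \emph{test field} we mean a field $\varphi$, compactly supported in $t>0$, with $\partial_t\varphi\in L^2(L^6)$ and $\varphi\in L^\infty(W_0^{1,q})$ for every $q<\infty$. By density, test fields may be used in the momentum equation. Put
\[
F=U_{\tilde z'}-\nabla\tfrac12|U_{\tilde z}|^2,\qquad\text{so that}\qquad\curl F=2\tilde\omega' .
\]

\begin{lemm}\label{l:mom}
For every test field $\varphi$,
\[
\Big|\iint\big(p(\rho,\theta)\diver\varphi-\rho F\cdot\varphi\big)\Big|\lesssim\int d\,\big(\|\partial_t\varphi\|_6+\|\nabla\varphi\|_2+d\,\|\nabla\varphi\|_{15}\big)\,dt .
\]
\end{lemm}
\begin{proof}
Let $w=u-U_{\tilde z}$, so that $\|w\|_6\lesssim d$. Test the momentum equation with $\varphi$ and the continuity equation with $U_{\tilde z}\cdot\varphi$, and subtract. Since $F=U_{\tilde z'}+\tilde\omega\times U_{\tilde z}$, the integral on the left equals
\[
\iint\big(\T:\nabla\varphi-\rho w\cdot(\partial_t+v\cdot\nabla)\varphi+\rho k\cdot\varphi\big),\qquad k=\tilde\omega\times v+\omega\times w+(\omega-\tilde\omega)\times U_{\tilde z}.
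\]
Here $\|k\|_6\lesssim d$ and $|\T|\lesssim(1+|\theta-\bar\theta|)|\nabla v|$. We conclude by \eqref{poincare} and H\"older's inequality. For the convective term the exponents are $\frac35+\frac16+\frac16+\frac1{15}=1$.
\end{proof}

We shall use the Bogovskii operator $\mathcal B$; see \cite[Theorem 10.11]{FN}. It is a right inverse of the divergence, bounded from the functions of mean zero in $L^q$ to $W_0^{1,q}$, $1<q<\infty$. It also satisfies $\|\mathcal B[\diver w]\|_q\lesssim\|w\|_q$, where $\diver w$ is understood as the functional $\phi\mapsto-\int_\Ce w\cdot\nabla\phi$ on $W^{1,q'}(\Ce)$. Let $\psi=b(\rho)-b_0$, where $b$ is a cutoff and $b_0\in L^\infty(\Ce)$ does not depend on $t$. By \eqref{renorm} and the embedding $W^{1,2}\subset L^6$,
\begin{equation}\label{bog}
\|\mathcal B[\psi-\langle\psi\rangle]\|_{W^{1,q}}\lesssim\|\psi\|_q,\qquad\|\partial_t\mathcal B[\psi-\langle\psi\rangle]\|_6\lesssim d .
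\end{equation}

\subsection{Proof of Proposition \ref{p:key}}

By \eqref{entropy}, $\int_Jd^2\lesssim\delta^2$. Choose $t_1\in J$ with $d(t_1)\lesssim\delta$, outside the null set on which any of the preceding relations fails. Let
\[
z_1=(\omega_1,\xi_1)=\tilde z(t_1),\qquad\Theta=\bar\theta(t_1),\qquad y=(z_1,\Theta,\beta),\qquad r=\rho_y,
\]
where $\beta$ is determined by $\int_\Ce r=m$. From now on $H_1$ and $H_2$ refer to $y$. Set
\[
Q=\operatorname*{ess\,sup}_{t\in J}\Rel(X(t)|y),\qquad\eta=\delta+Q .
\]
We have $|z_1-z_{y_*}|\lesssim\sqrt{\varepsilon_0}$. Since $\bar\theta$ is a median, $|\bar\theta-\Theta_*|\lesssim\|\theta-\Theta_*\|_2\lesssim\sqrt{\varepsilon_0}$ a.e. in $J$. Hence $|y-y_*|\lesssim\sqrt{\varepsilon_0}$. By \eqref{basic}, $S$ is bounded on $J$ and $Q\lesssim\sqrt{\varepsilon_0}$. We may therefore assume that $\delta$ and $Q$ are as small as we wish. The main point is to prove that $Q\lesssim\delta^2$.

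Fix $\chi\in C_c^1(J)$ with $\chi\ge0$, $\int\chi=1$ and $|\chi|+|\chi'|\lesssim1$.

\smallskip
\emph{Step 1: the temperature.} By the continuity equation, $\int_\Ce\partial_\rho\sigma(r,\Theta)\rho$ varies by $O(\delta)$ on $J$. By Lemma \ref{l:rel}(ii), $\int_\Ce\sigma(\rho,\Theta)$ then varies by $O(\eta)$. Using \eqref{Smed} at the times $t_1$ and $t$, we get
\[
\int_\Ce\sigma(\rho(t),\Theta)=S(t_1)+O(\eta)=S(t)+O(\eta)=\int_\Ce\sigma(\rho(t),\bar\theta(t))+O(\eta+d).
\]
Now \eqref{mono} and \eqref{poincare} give
\begin{equation}\label{temp}
\|\theta-\Theta\|_6+\|\log(\theta/\Theta)\|_6\lesssim\eta+d\qquad\text{a.e. in }J .
\end{equation}

\emph{Step 2: the momentum equation relative to $X_y$.} Write $\pp=p(\cdot,\Theta)$ and $W=\frac12|U_{z_1}|^2$. Then $\pp'(r)\nabla r=r\nabla W$. For $\varphi$ vanishing on $\partial\Ce$ it follows that
\begin{multline*}
\int_\Ce\big(\pp(\rho)\diver\varphi+\rho\nabla W\cdot\varphi\big)\\
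=\int_\Ce\frac{\pp(\rho)-\pp(r)}r\diver(r\varphi)-\int_\Ce\big(\pp(\rho)-\pp(r)-\pp'(r)(\rho-r)\big)\frac{\nabla r\cdot\varphi}r .
\end{multline*}
By Lemma \ref{l:rel}(ii), the last integral is $O(Q\|\varphi\|_\infty)$. Let $K=2\sup r+1$. Then $\|\rho\,1_{\rho>K}\|_{6/5}\lesssim Q^{5/6}\le\sqrt Q$. If $\|\diver\varphi\|_\infty\lesssim1$, then \eqref{ptemp} and \eqref{temp} give
\[
\int_\Ce|p(\rho,\theta)-\pp(\rho)|\,|\diver\varphi|\lesssim(\eta+d)\big(\|\nabla\varphi\|_2+\sqrt Q\big)+(\eta+d)^2 .
\]
We combine these facts with Lemma \ref{l:mom}. For every test field supported in $J$ with $\|\nabla\varphi\|_{15}+\|\diver\varphi\|_\infty\lesssim1$, we obtain
\begin{multline}\label{reduced}
\Big|\iint\Big(\frac{\pp(\rho)-\pp(r)}r\diver(r\varphi)-\rho\,(F+\nabla W)\cdot\varphi\Big)\Big|\\
\lesssim\eta^2+\int_J\Big((\eta+d)\big(\|\partial_t\varphi\|_6+\|\nabla\varphi\|_2+\sqrt Q\big)+Q\|\varphi\|_\infty\Big)dt .
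\end{multline}

\emph{Step 3: the angular acceleration.} Let $N_J=\sup_J|N|$. By \eqref{Nbound},
\begin{equation}\label{FW}
\|F+\nabla W\|_\infty\lesssim|\tilde z'|+|\tilde z-z_1|\lesssim N_J+\delta+d .
\end{equation}
By \eqref{Nbound} and the choice of $T$, the oscillation of $N$ on $J$ is at most $\frac12N_J+C\delta$. In view of \eqref{ode}, this implies
\begin{equation}\label{NJ}
N_J\le2\Big|\int\chi\,\tilde\omega'\,dt\Big|+C\delta .
\end{equation}
Fix $\phi\in C_c^\infty(\Ce)$ with $\int_\Ce\phi=1$. For a unit vector $n$, take $\varphi=\chi\,r^{-1}\curl(\phi n)$ in \eqref{reduced}. The pressure term vanishes, since $\diver(r\varphi)=0$, and the right side is $O(\eta)$. Moreover
\[
\iint r\,(F+\nabla W)\cdot\varphi=\iint\chi\,\phi\,n\cdot\curl F=2n\cdot\int\chi\,\tilde\omega'\,dt .
\]
By Lemma \ref{l:rel}(iii) and \eqref{FW}, replacing $\rho$ by $r$ costs $O(\sqrt Q(N_J+\delta))$. So \eqref{NJ} gives $N_J\lesssim\eta+\sqrt Q\,N_J$. As $Q$ is small, we conclude that
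\begin{equation}\label{rigid}
N_J+\sup_J|\tilde z-z_1|\lesssim\eta,\qquad|M'|+|z-z_1|+\|F+\nabla W\|_\infty\lesssim\eta+d .
\end{equation}

\emph{Step 4: the density.} Let $b$ be a nondecreasing cutoff with $b(\rho)=\rho$ on $[0,K]$, and let $\psi=b(\rho)-r$. By Lemma \ref{l:rel}(i) and \eqref{thermo},
\[
|\psi|\lesssim1,\qquad|\psi|^2\lesssim H_1\lesssim\frac{\pp(\rho)-\pp(r)}r\,\psi .
\]
Since $\rho$ and $r$ have the same mass, $|\langle\psi\rangle|=|\langle b(\rho)-\rho\rangle|\lesssim Q$. Take $\varphi=\chi\,r^{-1}\mathcal B[\psi-\langle\psi\rangle]$. By \eqref{bog} this field is allowed in \eqref{reduced}, and
\[
\|\nabla\varphi\|_2\lesssim\sqrt Q,\qquad\|\partial_t\varphi\|_6\lesssim\sqrt Q+d,\qquad\|\varphi\|_\infty\lesssim\|\psi\|_4\lesssim Q^{1/4}.
\]
We have $\diver(r\varphi)=\chi(\psi-\langle\psi\rangle)$. By Lemma \ref{l:rel}(iii), the term containing $\langle\psi\rangle$ is $O(Q^{3/2})$. By \eqref{rigid}, the term containing $F+\nabla W$ is $O(\eta\sqrt Q)$. Therefore
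\begin{equation}\label{dens}
\iint\chi\,H_1\lesssim\eta^2+\eta\sqrt Q+Q^{5/4}.
\end{equation}

\emph{Step 5: the bound for $Q$.} Lemma \ref{l:rel}(i), \eqref{poincare}, \eqref{temp} and \eqref{rigid} give
\[
\Rel(X(t)|y)\le\int_\Ce H_1+C(\eta+d)^2 .
\]
So $\int\chi\,\Rel(X(t)|y)\,dt$ also obeys the bound \eqref{dens}. By \eqref{basic} and $\omega\cdot M'=0$, for a.a. $s,t\in J$,
\[
\Rel(X(t)|y)-\Rel(X(s)|y)=-\Theta\,(S(t)-S(s))+\int_s^t(\omega-\omega_1)\cdot M' .
\]
By \eqref{rigid} this is $O(\eta^2)$. Hence
\[
Q\lesssim\eta^2+\eta\sqrt Q+Q^{5/4}\lesssim\delta^2+\delta\sqrt Q+Q^{5/4}.
\]
Since $Q$ is small, $Q\lesssim\delta^2$, and so $\eta\lesssim\delta$.

\smallskip
\emph{Step 6: conclusion.} By Lemma \ref{l:rel}(iii), $M(t)$ is close to $M(X_{y_*})$ on $J$. So $y(M(t))$ is defined and close to $y_*$. By \eqref{basic},
\[
\Rel(X(t)|y)=\Theta\big(\Sigma(M(t))-S(t)\big)+\Rel(X_{y(M(t))}|y)
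\]
for a.a. $t\in J$, and both terms on the right are nonnegative. The first gives $\Sigma(M)-S\lesssim\delta^2$. The second gives $|\omega(M)-\omega_1|\lesssim\delta$, by Lemma \ref{l:rel}(iv). With Proposition \ref{p:sigma}(ii) and \eqref{rigid} we get
\[
|M\times\nabla\Sigma(M)|\lesssim|N|+|\omega(M)-\tilde\omega|\lesssim\delta,\qquad\int_J|M'|\lesssim\delta .
\]
This proves \eqref{key} for a.a. $t$, and then for all $t\in[t_0,t_0+T)$ by right continuity. \qed

\section{Long Time Behavior of Weak Solutions}\label{s:long}

We first show that every weak solution comes back arbitrarily close to some permanent rotation. We then show that it cannot leave again.

\begin{lemm}\label{l:limit}
For every weak solution there are times $t_n\to\infty$ and a permanent rotation $X_{y_*}$, with the same $m$, $E$ and $M_0$, such that $M(t_n)\to M(X_{y_*})$ and $S(X_{y_*})=S_\infty$.
\end{lemm}
\begin{proof}
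Choose $t_n\to\infty$ such that $d(t_n)\to0$ and \eqref{Smed} holds at $t_n$. A subscript $n$ denotes translation by $t_n$, so that $\rho_n(t)=\rho(t_n+t)$ for $t\in[0,1]$. Then $d_n\to0$ in $L^2(0,1)$ and $S_n\to S_\infty$ uniformly. We pass to subsequences without comment. By \eqref{renorm},
\begin{equation}\label{frozen}
\sup_{0\le t\le1}\Big|\int_\Ce\big(b(\rho_n(t))-b(\rho_n(0))\big)\phi\Big|\to0\qquad\text{for }\phi\in C^1(\overline\Ce),
\end{equation}
whenever $b$ is a cutoff or the identity.

\emph{The rigid motion.} By \eqref{frozen}, $\rho_n(t)$ converges weakly in $L^{5/3}$, uniformly in $t$, to a function $\rho_*$ of mass $m$ that does not depend on $t$. By the Arzel\`a--Ascoli theorem, $M_n\to\hat M$ uniformly. By \eqref{ode}, $\tilde z_n$ converges in $W^{1,2}(0,1)$ to $\hat z=(\hat\omega,\hat\xi)=A(\rho_*)^{-1}(\hat M,0)$, and $\hat M'=\hat M\times\hat\omega$. Thus $F_n$ converges in $L^2(0,1;L^\infty)$ to the continuous field $\hat F=U_{\hat z'}-\nabla\frac12|U_{\hat z}|^2$, and
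\begin{equation}\label{curlF}
\curl\hat F=2I(\rho_*)^{-1}(\hat M\times\hat\omega).
\end{equation}

\emph{The temperature.} Let $\bar\theta_n(0)\to\Theta\ge0$. By \eqref{Smed}, $\int_\Ce\sigma(\rho_n(0),\bar\theta_n(0))\to S_\infty$. For every $K>0$ we have $Zh(Z)\le Zh(K)+C_K$, and so
\[
S_\infty\le m\,h(K)+|\Ce|\big(C_K\Theta^{3/2}+\tfrac{4a}3\Theta^3\big).
\]
On the other hand $S_\infty\ge S(X_0)>m\inf h$. Hence $\Theta>0$.

The function $\sigma(\cdot,\Theta)$ is continuous and is $o(\rho^{5/3})$ at infinity. For each $\varepsilon>0$ it thus differs from some cutoff by at most $\varepsilon(1+\rho^{5/3})$. So \eqref{frozen} shows that $\int_\Ce\sigma(\rho_n(t),\Theta)\to S_\infty$ uniformly in $t$. By \eqref{Smed} and \eqref{mono}, $|\bar\theta_n-\Theta|\lesssim d_n+o(1)$, and hence $\theta_n\to\Theta$ in $L^2(0,1;L^6)$. Write $\pp=p(\cdot,\Theta)$. From \eqref{ptemp} and Lemma \ref{l:mom} we get
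\begin{equation}\label{limmom}
\iint\big(\pp(\rho_n)\diver\varphi_n-\rho_nF_n\cdot\varphi_n\big)\to0
\end{equation}
for test fields on $(0,1)$ such that $\nabla\varphi_n$, $\diver\varphi_n$ and $\partial_t\varphi_n$ are bounded in $L^\infty(L^{15})$, $L^\infty(L^\infty)$ and $L^2(L^6)$ respectively.

\emph{The limit density is bounded.} Let $\chi\in C_c^1(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Let the measure $\varpi$ on $\Ce$ be a weak limit of $\int\chi\,\pp(\rho_n)\,dt$. By \eqref{limmom}, \eqref{thermo} and convexity,
\[
\nabla\varpi=-\rho_*\int\chi\hat F\,dt,\qquad\varpi\gtrsim\rho_*^{5/3}.
\]
Since $\Ce$ is Lipschitz, $\varpi\in W^{1,5/3}\subset L^{15/4}$. Then $\rho_*\in L^{25/4}$, so $\varpi\in W^{1,25/4}\subset L^\infty$, and finally $\rho_*\in L^\infty$.

\emph{Strong convergence of the density.} Let $b(\rho)=\rho/(1+\rho)$. By \eqref{frozen}, $b(\rho_n(t))$ has a weak-$*$ limit in $L^\infty$ that does not depend on $t$. Since $b$ is concave and increasing, this limit has the form $b(r)$ with $0\le r\le\rho_*$. Put $\psi_n=b(\rho_n)-b(r)$ and $\varphi_n=\chi\,\mathcal B[\psi_n-\langle\psi_n\rangle]$. By \eqref{bog} these fields are allowed in \eqref{limmom}. For each $t$ we have $\langle\psi_n\rangle\to0$ and, by the compactness of $W^{1,4}\subset L^\infty$, also $\|\varphi_n\|_\infty\to0$. Both quantities are uniformly bounded. Hence $\iint\chi\,\pp(\rho_n)\psi_n\to0$. Since also $\iint\chi\,\pp(r)\psi_n\to0$, we find
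\[
\iint\chi\,\big(\pp(\rho_n)-\pp(r)\big)\big(b(\rho_n)-b(r)\big)\to0 .
\]
As $r$ is bounded, the product of the two brackets dominates $\min\{|\rho_n-r|^2,|\rho_n-r|^{5/3}\}$. Therefore $r=\rho_*$ and $\rho_n\to\rho_*$ in $L^{5/3}_{\rm loc}((0,1);L^{5/3})$.

\emph{Identification of the limit.} Now \eqref{limmom} gives $\nabla\pp(\rho_*)=-\rho_*\hat F(t)$ for all $t$. Since $\pp'\gtrsim\Theta$, it follows that $\rho_*\in W^{1,\infty}$ and $|\nabla\rho_*|\lesssim\rho_*$. As $\Ce$ is connected and $m>0$, $\rho_*$ is positive. Dividing by it, we get $\nabla g(\rho_*,\Theta)=-\hat F$. So $\curl\hat F=0$, and $\hat M\times\hat\omega=0$ by \eqref{curlF}. Thus $\hat M$ and $\hat z$ are constant, and $g(\rho_*,\Theta)-\frac12|U_{\hat z}|^2$ is a constant $\beta$. With $y_*=(\hat z,\Theta,\beta)$, the state $X_{y_*}$ is a permanent rotation with density $\rho_*$ and angular momentum $\hat M=\lim M(t_n)$.

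Finally, for a.a. $t$ we have, along a subsequence, $\rho_n(t)\to\rho_*$ in $L^{5/3}$, $d_n(t)\to0$ and $\bar\theta_n(t)\to\Theta$. By \eqref{poincare} and \eqref{Smed}, $X_{y_*}$ has energy $E$ and entropy $S_\infty$.
\end{proof}

For the rest of the paper, if $X_{y_*}$ is a permanent rotation, we denote its density, temperature, angular velocity, angular momentum and entropy by $\rho_*$, $\Theta_*$, $\omega_*$, $M_*=\lambda\omega_*$ and $S_*$. For an admissible state with the same $m$, $E$ and $|M|$, identity \eqref{basic} becomes
\begin{equation}\label{Rstar}
\Rel(X|y_*)=\Theta_*\big(S_*-S(X)\big)+\frac1{2\lambda}|M(X)-M_*|^2 .
\end{equation}
Since $\Sigma$ is analytic, the \L ojasiewicz inequality \cite{Lo} provides $\nu\in(0,\frac12]$ such that
\begin{equation}\label{loj}
|\Sigma(M)-S_*|^{1-\nu}\lesssim|M\times\nabla\Sigma(M)|\qquad\text{for $M$ near $M_*$ with }|M|=|M_*| .
\end{equation}
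If the rotation is nondegenerate, or if $M_*=0$, we can take $\nu=\frac12$.

\begin{lemm}\label{l:trap}
Let $X_{y_*}$ be a permanent rotation and let $r_0>0$. There is $\varepsilon>0$ with the following property. Suppose that a weak solution with the same $m$, $E$ and $M_0$ satisfies $|M(t_0)-M_*|+|S_*-S(t_0)|\le\varepsilon$, and that
\begin{equation}\label{ceiling}
S(t)\le S_*\quad\text{whenever }t\ge t_0\text{ and }|M(t)-M_*|\le r_0 .
\end{equation}
Then the numbers $a_k=S_*-S(t_0+kT)$ are nonnegative, and
\[
a_k^{2-2\nu}\lesssim a_k-a_{k+1},\qquad\sup_{t\ge t_0}|M(t)-M(t_0)|\lesssim a_0^\nu,
\]
with constants independent of the solution and of $t_0$.
\end{lemm}
\begin{proof}
After decreasing $r_0$, we may assume that \eqref{loj} holds for $|M-M_*|\le r_0$ and that $r_0^2\le\lambda\varepsilon_0$. By \eqref{Rstar} and the monotonicity of $S$,
\begin{equation}\label{Rsmall}
\Rel(X(t)|y_*)\le\Theta_*\varepsilon+\frac1{2\lambda}|M(t)-M_*|^2\qquad\text{for a.a. }t>t_0 .
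\end{equation}
Hence
\[
|M'|=|(M-M_*)\times\omega+M_*\times(\omega-\omega_*)|\lesssim|M-M_*|+\sqrt\varepsilon .
\]
Put $\tau_j=t_0+jT$. By Gronwall's lemma there is $C_1\ge1$ such that $|M(t)-M_*|\le C_1(|M(\tau_j)-M_*|+\sqrt\varepsilon)$ on $[\tau_j,\tau_{j+1}]$.

We prove by induction that $|M(\tau_j)-M_*|\le r_0/(2C_1)$ for all $j$, provided $\varepsilon$ is small. Suppose this holds for $j\le k$. Then $|M-M_*|\le r_0$ on $[t_0,\tau_{k+1}]$. By \eqref{ceiling}, $0\le a_{j+1}\le a_j\le\varepsilon$ for $j\le k$. In view of \eqref{Rsmall}, Proposition \ref{p:key} applies on $(\tau_j,\tau_{j+1})$ with $\delta_j^2=a_j-a_{j+1}$. Together with \eqref{loj} it gives
\[
a_j\le|S_*-\Sigma(M(\tau_j))|+\Sigma(M(\tau_j))-S(\tau_j)\lesssim\delta_j^{1/(1-\nu)}+\delta_j^2\lesssim\delta_j^{1/(1-\nu)}.
\]
This is the first inequality of the lemma. If $a_j>0$, it implies by concavity that
\[
\delta_j\lesssim a_j^{\nu-1}(a_j-a_{j+1})\lesssim a_j^\nu-a_{j+1}^\nu .
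\]
If $a_j=0$, then $\delta_j=0$. Summing, and using \eqref{key} once more, we get
\[
\sup_{[t_0,\tau_{k+1}]}|M-M(t_0)|\lesssim\sum_{j\le k}\delta_j\lesssim a_0^\nu .
\]
So $|M(\tau_{k+1})-M_*|\le\varepsilon+C\varepsilon^\nu$, with $C$ independent of $k$. This closes the induction and proves the lemma.
\end{proof}

We can now answer the first question of the introduction.

\begin{theo}\label{t:conv}
For every weak solution there are a permanent rotation $X_{y_*}$, with the same $m$, $E$ and $M_0$, and constants $C,\alpha>0$ such that, for a.a. $t>0$,
\[
\|\rho(t)-\rho_*\|_{5/3}+\|\theta(t)-\Theta_*\|_4+\|\sqrt\rho\,v(t)\|_2+|z(t)-z_{y_*}|\le C(1+t)^{-\alpha}.
\]
The terminal motion is a uniform rotation of the whole system about an axis through its center of mass, parallel to the angular momentum. If this rotation is nondegenerate, or if $M_0=0$, the right side can be replaced by $Ce^{-\alpha t}$. In particular, in both cases of Proposition \ref{p:generic} every weak solution converges exponentially.
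\end{theo}
\begin{proof}
Take $y_*$ and $t_n$ from Lemma \ref{l:limit}. Since $S_*=S_\infty$, condition \eqref{ceiling} holds. Lemma \ref{l:trap} with $t_0=t_n$ and $n$ large shows that $M(t)\to M_*$. The lemma then applies with every large $t_0$, and gives $|M(t)-M_*|\lesssim(S_*-S(t))^\nu$. By \eqref{Rstar}, $\Rel(X(t)|y_*)\lesssim(S_*-S(t))^{2\nu}$ for a.a. large $t$.

The inequality $a_k-a_{k+1}\gtrsim a_k^{2-2\nu}$ implies $a_k\lesssim k^{-1/(1-2\nu)}$ if $\nu<\frac12$, and exponential decay of $a_k$ if $\nu=\frac12$. As $S$ is monotone, $S_*-S(t)$ decays at the same rate. Lemma \ref{l:rel}(i) turns the decay of $\Rel$ into the stated estimate. The description of the axis follows from $P=0$ and $M_*=\lambda\omega_*$.
\end{proof}

\begin{rem}
The initial density may be unbounded and may vanish on a set of positive measure. The proof uses neither uniqueness nor any regularity beyond Definition \ref{d:weak}. Proposition \ref{p:generic}(ii) is the analogue of the regime studied in \cite{GMN}, but it restricts only the angular momentum, and not the motion of the gas.
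\end{rem}

\section{Stability of Permanent Rotations}\label{s:stab}

In this section $\Ce$ is of class $C^{2,\alpha}$, so that Theorem \ref{t:exist} applies.

\begin{Def}
A permanent rotation $X_{y_*}$ is \emph{stable} if for every $\varepsilon>0$ there is $\eta>0$ such that every weak solution with $\Rel(X_0|y_*)<\eta$ satisfies $\Rel(X(t)|y_*)<\varepsilon$ for a.a. $t>0$. It is \emph{conditionally stable} if this holds for the weak solutions that have the same $m$, $E$ and $M_0$ as $X_{y_*}$.
\end{Def}

A state of rest is stable, since \eqref{basic} then gives $\Rel(X(t)|y_*)\le\Rel(X_0|y_*)$. The remaining rotations are classified as follows.

\begin{theo}\label{t:stab}
Let $X_{y_*}$ be a permanent rotation with $M_*\ne0$, and consider $\Sigma$ on the sphere $|M|=|M_*|$.
\begin{itemize}
\item[\rm(i)] The rotation is conditionally stable if and only if $M_*$ is a local maximum of $\Sigma$.
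\item[\rm(ii)] If $M_*$ is a strict local maximum, the rotation is stable.
\item[\rm(iii)] If $M_*$ is not a local maximum, there are $r_0>0$ and smooth initial states arbitrarily close to $X_{y_*}$, with the same $m$, $E$ and $M_0$, from which every weak solution satisfies $\lim_{t\to\infty}|M(t)-M_*|\ge r_0$.
\end{itemize}
\end{theo}
\begin{proof}
We use two facts. First, if $\Rel(X_0|y_*)\to0$, then the mass, energy and angular momentum of $X_0$ tend to those of $X_{y_*}$, by Lemma \ref{l:rel} and \eqref{thermo}. By \eqref{basic}, so does the entropy. Second, \eqref{entropy}, Proposition \ref{p:sigma}(i) and right continuity give
\begin{equation}\label{sandwich}
S(X_0)\le S(t)\le\Sigma(m(X_0),E(X_0),M(t))
\end{equation}
at every $t\ge0$ for which the right side is defined.

We begin with (iii). By \eqref{loj} there is $r_0>0$ such that $\Sigma=S_*$ at all critical points within distance $r_0$ of $M_*$. Choose points $M_j\to M_*$ of the sphere with $\Sigma(M_j)>S_*$, and take the rigid state $X_{y(M_j)}$ as initial state. By Theorem \ref{t:conv}, along any corresponding weak solution $M(t)$ converges to a critical point. The value of $\Sigma$ there is $S_\infty\ge\Sigma(M_j)>S_*$. So this point lies at distance at least $r_0$ from $M_*$. This proves (iii) and, by Lemma \ref{l:rel}(iii), the necessity in (i).

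Now let $M_*$ be a local maximum, and let $X_0$ have the same $m$, $E$ and $M_0$. By \eqref{sandwich}, condition \eqref{ceiling} holds with $t_0=0$ and some $r_0>0$ independent of the solution. If $\Rel(X_0|y_*)$ is small, then so are $|M(0)-M_*|$ and $S_*-S(0)\ge0$. By Lemma \ref{l:trap}, $\sup_t|M(t)-M_*|$ is small. By \eqref{Rstar}, $\Rel(X(t)|y_*)$ is then uniformly small. This completes (i).

For (ii), let $r_0>0$ be so small that $\Sigma<S_*$ on the circle $\Gamma=\{|M|=|M_*|,\ |M-M_*|=r_0\}$. The function $\Sigma$ is continuous in $(m,E,M)$. If $\Rel(X_0|y_*)$ is small enough, we therefore have
\[
\Sigma\Big(m(X_0),E(X_0),\frac{|M(0)|}{|M_*|}M\Big)<S(X_0)\qquad\text{for all }M\in\Gamma .
\]
By \eqref{sandwich}, the continuous curve $|M_*|M(t)/|M(0)|$ never meets $\Gamma$. Hence $|M(t)-M(0)|\le3r_0$ for all $t$, and \eqref{basic} gives $\Rel(X(t)|y_*)\le\Rel(X_0|y_*)+3r_0|\omega_*|$. Since $r_0$ can be taken arbitrarily small, the rotation is stable.
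\end{proof}

\begin{rem}
By Proposition \ref{p:sigma}(ii), the Hessian of $\Sigma$ on the sphere at $M_*$ is
\[
\tau\mapsto-\frac1{\Theta_*}\Big(\tau\cdot D\omega(M_*)\tau-\frac{|\tau|^2}\lambda\Big),\qquad\tau\perp M_* .
\]
For a liquid, $\omega=I^{-1}M$ with a constant tensor $I$, and the sign of this form expresses the major axis rule. For a gas, $D\omega$ also records the displacement of mass caused by tilting the axis. The last theorem shows what this changes.
\end{rem}

\begin{theo}\label{t:axis}
\begin{itemize}
\item[\rm(i)] If a permanent rotation with $M_*\ne0$ is conditionally stable, then its moment of inertia $\lambda$ is the largest eigenvalue of $I(\rho_*)$, and this eigenvalue is simple.
\item[\rm(ii)] There is a body with a spherical cavity, and a permanent rotation of it, for which $\lambda$ is the largest eigenvalue of $I(\rho_*)$ and is simple, but which is not conditionally stable.
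\item[\rm(iii)] For every integer $L$ there are a body with a smooth, nearly spherical cavity, and values of $m$, $E$ and $M_0$, for which at least $L$ different axes carry stable nondegenerate rotations. One can arrange that $I(\bar\rho)$ has three distinct eigenvalues, and that the axis of the smallest one is among these stable axes.
\end{itemize}
\end{theo}
\begin{proof}
(i) Suppose that a unit vector $n\perp M_*$ is an eigenvector of $I(\rho_*)$ with eigenvalue at least $\lambda$. For small $s>0$ put $M_s=M_*\cos s+|M_*|\,n\sin s$. Keep the density $\rho_*$, and give the system the rigid motion $A(\rho_*)^{-1}(M_s,0)$. By \eqref{central} the kinetic energy has not increased. Restore the energy $E$ by choosing a constant temperature not less than $\Theta_*$. The resulting state $X_s$ satisfies
\[
S_*\le S(X_s)\le\Sigma(M_s)\le S_*,
\]
where the last inequality comes from Theorem \ref{t:stab}(i). By Proposition \ref{p:sigma}(i), $X_s$ is a rigid state. So $\rho_*$ is constant in the direction of its angular velocity $I(\rho_*)^{-1}M_s$. It is also constant in the direction of $\omega_*$, and hence in the direction of $n$. But $\rho_*$ is a strictly increasing function of $|U_{z_{y_*}}|^2$, which is strictly convex along $n$. This is a contradiction.

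(ii) Let $\Ce$ be the unit ball centered at the origin. Fix $\Omega,\Theta>0$ and $\beta\in\R$. For a unit vector $n$ put $y_n=((\Omega n,0),\Theta,\beta)$. The density $\rho_{y_n}$ equals $\Psi(|n\times x|^2)$, where $\Psi$ is strictly increasing and independent of $n$. The center of mass is at the origin, and
\[
I(\rho_{y_n})=I_B+j_0\mathbf 1+j_1\,n\otimes n,
\]
with $j_0,j_1$ independent of $n$ and $I_B$. Taking $n=e_1$ and symmetrizing in $x_1$ and $x_2$, we find
\[
j_1=\frac12\int_\Ce\big(\Psi(x_2^2+x_3^2)-\Psi(x_1^2+x_3^2)\big)(x_2^2-x_1^2)>0 .
\]
Choose $I_B=\operatorname{diag}(I_1,I_2,I_3)$ with $I_1<I_2<I_3<I_1+j_1$. Then $y_*=y_{e_1}$ is a permanent rotation, and $\lambda=I_1+j_0+j_1$ is the largest eigenvalue of $I(\rho_*)$ and is simple.

Now give the system the density $\rho_{y_n}$ and the rigid motion with momenta $(|M_*|n,0)$. By \eqref{central} and the Sherman--Morrison formula, its kinetic energy is
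\[
\frac{|M_*|^2}2\,\frac{q(n)}{1+j_1q(n)},\qquad q(n)=n\cdot(I_B+j_0\mathbf 1)^{-1}n .
\]
For $n\ne\pm e_1$ this is strictly smaller than for $n=e_1$. At temperature $\Theta$, the internal energy and the entropy do not depend on $n$. Restoring the energy $E$ therefore raises the temperature, and with it the entropy. Hence $\Sigma(|M_*|n)>S_*$ for all $n\ne e_1$ near $e_1$, and Theorem \ref{t:stab}(i) applies.

(iii) Start from the same ball, with $I_B=I_0\mathbf 1$. All the states $X_{y_n}$ are then permanent rotations with the same $m$, $E$, $M_0$ and entropy, and $M(X_{y_n})=M_0n$. So $\Sigma$ is defined and constant on the whole sphere. Keep $m$, $E$ and $M_0$ fixed, and deform the cavity into
\[
\Ce_\varepsilon=\{(1+\varepsilon Y(x))x:\ |x|<1\},\qquad Y(x)=\pm\operatorname{Re}(x_1+ix_2)^\ell .
\]
By the implicit function theorem, $\Sigma$ is analytic in $(M,\varepsilon,I_B)$ near the sphere, for $\varepsilon$ near $0$ and $I_B$ near $I_0\mathbf 1$. Let $\pi:\R\to(0,\infty)$ be the pressure as a function of the chemical potential at temperature $\Theta$, and put
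\[
k(s)=\Theta^{-1}\pi\big(\beta+\tfrac12\Omega^2(1-s^2)\big).
\]
By \eqref{envelope} and the Funk--Hecke formula,
\[
\partial_\varepsilon\Sigma(M_0n)\big|_{\varepsilon=0}=\int_{|x|=1}k(n\cdot x)\,Y(x)=k_\ell\,Y(n),
\]
where $k_\ell$ is a nonzero multiple of the $\ell$-th Legendre coefficient of $k$.

The function $\pi$ is analytic, positive and strictly increasing on $\R$, so it is not a polynomial on any interval. Hence the even function $k$ is not a polynomial, and $k_\ell\ne0$ for infinitely many even $\ell$. Fix such an $\ell\ge\max\{4,2L\}$, and choose the sign of $Y$ so that $k_\ell Y(e_1)>0$. On the unit sphere, $k_\ell Y$ has $\ell$ nondegenerate maxima, equally spaced along the equator, and one of them is $e_1$.

For small $\varepsilon>0$ take $I_B=I_0\mathbf 1+\varepsilon^{3/2}\operatorname{diag}(-1,0,1)$. Then
\[
\Sigma(M_0n)=\text{const}+\varepsilon k_\ell Y(n)+O(\varepsilon^{3/2})
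\]
in $C^2$ on the unit sphere. So $\Sigma$ has at least $\ell$ nondegenerate local maxima, lying on at least $\ell/2\ge L$ axes. They are stable by Theorem \ref{t:stab}(ii). The system is invariant under the half-turn about $e_1$, so the maximum near $e_1$ is $e_1$ itself.

Finally, $I(\bar\rho)$ is diagonal by symmetry. Since $Y$ is orthogonal on the unit sphere to all polynomials of degree at most two, the contribution of the gas to $I(\bar\rho)$ is a multiple of $\mathbf 1$ up to $O(\varepsilon^2)$. The eigenvalues of $I(\bar\rho)$ are therefore distinct, and the smallest belongs to $e_1$.
\end{proof}

\begin{rem}
The angular speed $\Omega$ in (ii) and (iii) is arbitrary, so both phenomena occur at every positive Mach number. This is consistent with Proposition \ref{p:generic}(ii), where the body is fixed before the spin is made small.
\end{rem}

\end{document}
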